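\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,bm}
\numberwithin{equation}{section}

\newcommand{\x}{{\bf x}}
\newcommand{\z}{{\bf z}}
\newcommand{\n}{{\bf n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\iso}{{\rm iso}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Sharp error bounds for a 2D interfacial diffusion model with many heterogeneous synapses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strength of an inhibitory synapse depends on how many receptors it captures from a diffusing pool that it shares with other synapses. In Bressloff's 2D interfacial diffusion model, this number has been calculated by formal matched asymptotics for a fixed set of small, homogeneous, circular synapses. Here we prove a reduction to an $N\times N$ linear system for any number $N$ of synapses of any shape, with spatially varying coefficients and saturable scaffolds. We first assign a capture strength and a capture center to an isolated synapse. We then show that point sinks with these strengths and centers determine the receptor number of every synapse, however strongly it is screened by the others, with relative error at most $C(\epsilon/d)^2\log(2/\beta\epsilon)$. Here $\epsilon$ is the synaptic size, $d$ is the spacing, $1/\beta$ is the extrasynaptic diffusion length, and $C$ is an absolute constant. Finally, we construct two arrays with identical point-sink data whose receptor numbers differ by this order. The bound, including its logarithm, is therefore optimal.
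\end{abstract}

\section{Introduction}

Neurotransmitter receptors move by lateral diffusion in the neuronal membrane and are held only transiently at synapses \cite{Meier01,Dahan03,Choquet13}. The strength of a synapse thus reflects a balance between capture, escape and recycling, and neighboring synapses draw on a common supply. At inhibitory synapses the receptors bind to the scaffold protein gephyrin, which is distributed unevenly in nanodomains \cite{Crosby19}.

Bressloff \cite{Bressloff22} introduced a two-dimensional (2D) model of this process in which each synapse is enclosed by a semi-permeable interface. He solved it exactly for one circular synapse in the plane. For $N$ synapses in a bounded domain, he used the summation of logarithms of Ward, Henshaw and Keller \cite{Ward93} to express the steady-state receptor numbers through an $N\times N$ Green's matrix. That calculation is formal. It takes the synapses to be homogeneous discs with unsaturated scaffolds, and it holds their number and spacing fixed as their size $\epsilon$ tends to zero. The neglect of nanodomains is identified in \cite{Bressloff22} as a limitation.

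The formal theory has since been extended to other compartment models \cite{Bressloff24}, to partially reactive targets of general shape \cite{Grebenkov25}, and to corrections that depend on the orientation of a trap \cite{Chakraborty25}. For circular traps, an $O(\epsilon^2)$ error has been argued formally for large $N$ \cite{Grebenkov26} and reported at fixed spacing \cite{Yu26}. Rigorous expansions exist for finitely many holes, inclusions or windows in the plane \cite{Bonnaillie15,Mazya10,Carillo26} and for clouds of small bodies \cite{Challa14,Nieves16}. Nguyen and Vogelius \cite{Nguyen09} obtained estimates for small conductivity inclusions that are uniform in the contrast. To our knowledge, none of these results bounds the relative error at each individual trap uniformly in the number and shapes of the traps. Such a bound is needed for synapses. Inside a large array the concentration can be orders of magnitude below its extrasynaptic equilibrium, and an absolute error estimate then says little about synaptic strength.

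In this paper we prove a bound of this type. Suppose that the synapses have size at most $\epsilon$ and spacing at least $2d$, where $d$ does not exceed the extrasynaptic diffusion length $1/\beta$. We construct an approximation $\widehat r_j$ to the receptor number $r_j^*$ from single-synapse solutions and one $N\times N$ system, and show that
\begin{equation}
\label{main}
\max_{1\leq j\leq N}\frac{|r_j^*-\widehat r_j|}{r_j^*}\leq C\eta,\qquad
\eta=\left(\frac{\epsilon}{d}\right)^2\log\frac{2}{\beta\epsilon},
\end{equation}
whenever $\eta$ is below an absolute threshold. There are three points to note. (i) The constant $C$ does not depend on $N$, the domain, the shapes of the synapses, or any coefficient within them. (ii) Nanodomains and scaffold saturation are included. (iii) The order of (\ref{main}) cannot be improved, even for homogeneous discs.

The paper is organized as follows. Section 2 puts the model in symmetric form. In section 3 we define the capture strength and capture center of an isolated synapse; the latter adapts the electrostatic device of removing a dipole by the choice of origin. In section 4 we prove (\ref{main}) by deforming the synapses continuously into point sinks and bounding the logarithmic derivative of the concentration. The main step is an entropy estimate for the product of the forward and adjoint solutions. It draws on the logarithmic test functions of Nash and Moser \cite{Nash58,Moser61} and on Agmon's exponential weights \cite{Agmon82}, and logarithmic bounds of a related kind are known for electrical networks \cite{Schild17}. Optimality is proved in section 5. Two auxiliary estimates are left to the appendix.

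\section{Interfacial diffusion model with heterogeneous synapses}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain containing synapses $\calU_1,\ldots,\calU_N$ with union $\calU$. Each $\calU_j$ is a Lipschitz domain, or a finite union of such domains with disjoint closures. The steady-state concentrations $u$ outside the synapses and $u_j$ in $\calU_j$ satisfy
\begin{subequations}
\label{model}
\begin{align}
&D\nabla^2u-\gamma u=-\sigma\ \mbox{ in }\Omega\backslash\overline{\calU},\qquad \nabla u\cdot\n=0\ \mbox{ on }\partial\Omega,\\
&\nabla\cdot(D_j\nabla u_j)-\gamma_ju_j=0\ \mbox{ in }\calU_j,\\
&D\nabla u\cdot\n_j=D_j\nabla u_j\cdot\n_j=\kappa_j[(1-\alpha_j)u-\alpha_ju_j]\ \mbox{ on }\partial\calU_j.
\end{align}
\end{subequations}
The positive constants $D$, $\gamma$ and $\sigma$ are the extrasynaptic diffusivity and the rates of endocytosis and exocytosis, and $\n,\n_j$ are outward normals. Equation (\ref{model}c) is the Kedem--Katchalsky condition used in \cite{Bressloff22}, with permeability $\kappa_j$ and bias $\alpha_j\in(0,1)$. We take $\alpha_j$ to be constant on each component of $\calU_j$. The coefficients $D_j(\x)$, $\gamma_j(\x)$ and $\kappa_j(\x)$ are arbitrary measurable functions with positive upper and lower bounds. These bounds will not enter any estimate.

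\subsection{Saturable buffering}

In \cite{Bressloff22}, binding to scaffolds is absorbed into effective constants $D_j,\gamma_j$ by assuming that it is fast and far from saturation, and that scaffold diffusion is negligible. In steady state only the last assumption is needed. Let $u_j$ denote the free receptors, let $\overline w_j(\x)\geq0$ be the bounded density of immobile scaffolds, and let $w_j^*$ be the density of bound receptors. The net binding rate $k_+u_j(\overline w_j-w_j^*)-k_-w_j^*$ vanishes at every point. Hence $u_j$ satisfies (\ref{model}), and the receptor number is
\begin{equation}
\label{rj}
r_j^*=\int_{\calU_j}\left(u_j+\frac{\overline w_j(\x)u_j}{K_{\rm eq}+u_j}\right)d\x,\qquad K_{\rm eq}=\frac{k_-}{k_+}.
\end{equation}
The model of \cite{Bressloff22} is recovered by using its effective constants in (\ref{model}) and setting $\overline w_j=0$ in (\ref{rj}).

\subsection{Symmetric form of the steady-state equations}

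Set $\beta=\sqrt{\gamma/D}$. Define $v=\gamma u/\sigma$ outside the synapses, and for the $j$th synapse set
\begin{equation}
\label{abk}
v=\frac{\gamma}{\sigma}\frac{\alpha_ju_j}{1-\alpha_j},\quad
a=\frac{(1-\alpha_j)D_j}{\alpha_jD},\quad
b=\frac{(1-\alpha_j)\gamma_j}{\alpha_jD},\quad
k=\frac{(1-\alpha_j)\kappa_j}{D}.
\end{equation}
We work with functions that are $H^1$ on each side of $\partial\calU$, and write $[v]$ for the jump. Equations (\ref{model}) then say that
\begin{equation}
\label{weak}
\calE(v,\varphi)=\beta^2\int_{\Omega\backslash\calU}\varphi
\end{equation}
for all such $\varphi$, where
\begin{equation}
\calE(v,\varphi)=\int_{\Omega\backslash\calU}(\nabla v\cdot\nabla\varphi+\beta^2v\varphi)
+\int_{\calU}(a\nabla v\cdot\nabla\varphi+bv\varphi)+\int_{\partial\calU}k[v][\varphi].
\end{equation}
This form is coercive, so the solution is unique. The positive and negative parts of any function satisfy $\calE(\varphi^+,\varphi^-)\leq0$. The comparison principle therefore holds, in $\Omega$ and in subdomains, and $0\leq v\leq1$. We call a solution of the equations without the source term \emph{homogeneous}, and a solution of $\nabla^2y=\beta^2y$ \emph{free}.

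The normalized uptake of the $j$th synapse is
\begin{equation}
J_j=\int_{\calU_j}bv\,d\x.
\end{equation}
When $\overline w_j=0$ and $\gamma_j$ is constant, $r_j^*=\sigma DJ_j/(\gamma\gamma_j)$. Throughout the paper, $c$, $C$ and the constants implied by $O(\cdot)$ are absolute unless stated otherwise.

\section{An isolated synapse}

Consider one synapse $\calU$ in $\R^2$. Let $v^\iso=1-p$ be the steady state with $p$ decaying at infinity, and let $J^\iso$ be its uptake. Outside a disc containing $\calU$, the deficit $p$ is positive and has the expansion
\begin{equation}
\label{pexp}
p(r,\theta)=\frac{1}{2\pi}\sum_{n\in{\mathbb Z}}c_nK_n(\beta r)e^{in\theta},
\end{equation}
where $I_n,K_n$ denote modified Bessel functions. As $r\to\infty$, the ratio $2\pi p/K_0(\beta r)$ tends to $F(\theta)=\sum_nc_ne^{in\theta}$. This function is real analytic, nonnegative and not identically zero. Moving the origin to $\z$ multiplies it by $e^{-\beta\z\cdot{\bf e}}$, with ${\bf e}=(\cos\theta,\sin\theta)$. The monopole coefficient about $\z$ is therefore
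\begin{equation}
\label{c0}
c_0(\z)=\frac{1}{2\pi}\int_0^{2\pi}e^{-\beta\z\cdot{\bf e}}F(\theta)\,d\theta.
\end{equation}
This is strictly convex and tends to infinity with $|\z|$. We call its unique minimizer the \emph{capture center} and its minimum $m>0$ the \emph{capture strength}. The condition $\nabla c_0(\z)=0$ says precisely that $c_{\pm1}=0$ about the capture center. We show in the appendix that if $\calU\subset B(\z,\rho)$ and $\beta\rho\leq c$, then the capture center is within $C\rho$ of $\z$, whatever the shape and coefficients.

Now put the origin at the capture center. Let $\phi$ and $\bm\psi=(\psi_1,\psi_2)$ be the homogeneous solutions in $\R^2$ that differ from $I_0(\beta r)$ and $(2/\beta)I_1(\beta r){\bf e}$, respectively, by decaying functions. Since $\calE(p,\varphi)=\int_\calU b\varphi$, Green's identity on a large circle gives
\[
\int_\calU by=\oint(p\,\partial_ry-y\,\partial_rp)
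\]
for any homogeneous solution $y$. The decaying part of $y$ does not contribute. Using (\ref{pexp}) and the Wronskian of $I_n$ and $K_n$, we obtain
\begin{equation}
\label{recip}
\int_\calU b\phi=m,\qquad\int_\calU b\bm\psi=0.
\end{equation}

For a homogeneous disc of radius $\rho$, the capture center is the geometric center. The interior solution is proportional to $I_0(r\sqrt{b/a})$. The interface conditions then reduce to $v=\Psi\rho\,\partial_rv$ at $r=\rho^+$, where
\begin{equation}
\label{Psi}
\Psi=\frac{1}{k\rho}+\frac{I_0(\zeta)}{a\zeta I_1(\zeta)},\qquad\zeta=\rho\sqrt{b/a}.
\end{equation}
Substituting $v^\iso=1-mK_0(\beta r)/2\pi$ gives
\begin{equation}
\label{disc}
m=\frac{2\pi}{K_0(\beta\rho)+\Psi\beta\rho K_1(\beta\rho)},\qquad J^\iso=m\beta\rho K_1(\beta\rho).
\end{equation}
This is the case solved in section 3 of \cite{Bressloff22}.

\section{Arbitrarily many synapses in a bounded domain}

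Let $\x_j$, $m_j$, $J_j^\iso$, $v_j^\iso$, $\phi_j$ and $\bm\psi_j$ be the quantities of section 3 for the $j$th synapse. We assume only that
\begin{equation}
\label{hyp}
\calU_j\subset B(\x_j,\epsilon),\quad B(\x_j,d)\subset\Omega,\quad|\x_i-\x_j|\geq2d\ \ (i\neq j),\quad\epsilon\leq d\leq1/\beta,
\end{equation}
and that the parameter $\eta$ of equation (\ref{main}) is at most a small absolute constant $\eta_0$.

Let $G$ be the Neumann Green's function of $-\nabla^2+\beta^2$ in $\Omega$. Given sink amplitudes $Q_1,\ldots,Q_N$, define
\begin{equation}
\widehat v(\x)=1-\sum_{i=1}^NQ_iG(\x,\x_i),\qquad
E_j(\x)=1-\widehat v(\x)-\frac{Q_j}{2\pi}K_0(\beta|\x-\x_j|).
\end{equation}
The function $E_j$ is a free solution in $B(\x_j,d)$. It represents the depletion caused by the other synapses and by the boundary. We determine the amplitudes from the linear system
\begin{equation}
\label{system}
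Q_j=m_j[1-E_j(\x_j)],\qquad j=1,\ldots,N.
\end{equation}
Within the $j$th synapse we approximate $v$ by
\begin{equation}
\label{vhat}
\widehat v_j=v_j^\iso-E_j(\x_j)\phi_j-\nabla E_j(\x_j)\cdot\bm\psi_j.
\end{equation}
By (\ref{recip}) and (\ref{system}), the corresponding uptake is
\begin{equation}
\label{Jhat}
\widehat J_j=\int_{\calU_j}b\widehat v_j=Q_j+J_j^\iso-m_j.
\end{equation}
The rest of this section shows that $\widehat v_j/v=1+O(\eta)$ throughout $\calU_j$.

\subsection{Scaling}

We choose the unit of length so that $d=2$, which leaves $v$, $m_j$, $J_j$ and $\eta$ unchanged. Then $\beta\leq1/2$, $\epsilon$ is small, and
\[
\epsilon^2\log(2/\beta)+\epsilon^2\log(1/\epsilon)=4\eta.
\]
The inner regions are the discs $B(\x_j,1)$, with boundaries $\Gamma_j$. The outer region $\Omega_0$ is what remains of $\Omega$ when their closures are removed. An overbar on a function now denotes its mean over a circle centered at $\x_j$. For a function $f$ on $\Gamma_j$ we write $f^\circ=f-\overline f$, and $\|f\|_1,\|f\|_2$ for its $L^1$ and $L^2$ norms. Finally, $h_n$ stands for either $\cos n\theta$ or $\sin n\theta$, $n\geq1$.

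\subsection{Inner solution}

Fix a synapse, put $\x_j=0$ and drop the index $j$. Let $Pf$ be the homogeneous solution in the unit disc $B$ with boundary values $f$. With $\calE_B$ the restriction of $\calE$ to $B$, set
\[
\Lambda(f,h)=\calE_B(Pf,Ph),\qquad S(h)=\beta^2\int_{B\backslash\calU}Ph,\qquad q=\Lambda(1,1).
\]
Any solution of the full equations in $B$ with trace $f$ satisfies
\begin{equation}
\label{dtn}
\int_\Gamma h\,\partial_rv=\Lambda(f,h)-S(h).
\end{equation}
The synapse thus acts on the outer region only through $(\Lambda,S)$. We compare this pair with that of a point sink in five steps.
\medskip

\noindent(a) \emph{Bounds on Fourier modes.} Let $\Lambda^0$ be the form for a disc with no synapse. Let $\Lambda^N$ and $\Lambda^D$ be the forms for the annulus $\epsilon<r<1$ with a reflecting and an absorbing inner boundary. Energy minimization shows that both $\Lambda$ and $\Lambda^0$ lie between $\Lambda^N$ and $\Lambda^D$. In particular, $q\leq C$ and $\Lambda(f,f)\geq c\|f^\circ\|_2^2$.

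The annular forms are diagonal in Fourier modes. Let $y_n^N,y_n^D$ be their radial profiles, normalized to one at $r=1$. By the maximum principle, these lie below the profiles for $\beta=0$. Constancy of the Wronskian then gives, for $n\geq1$,
\[
(\Lambda^D-\Lambda^N)(h_n,h_n)=\pi\epsilon\,y_n^N(\epsilon)\,\partial_ry_n^D(\epsilon)\leq\frac{4\pi n\epsilon^{2n}}{1-\epsilon^{4n}}.
\]
The Cauchy--Schwarz inequality for the nonnegative forms $\Lambda-\Lambda^N$ and $\Lambda^0-\Lambda^N$ yields
\begin{equation}
\label{modes}
|(\Lambda-\Lambda^0)(h_n,h_l)|\leq C\sqrt{nl}\,\epsilon^{n+l},\qquad|\Lambda(1,h_n)|\leq C\sqrt{qn}\,\epsilon^n.
\end{equation}

\noindent(b) \emph{Pointwise bounds.} We claim that
\begin{subequations}
\label{point}
\begin{align}
|Ph|&\leq C\|h\|_1\,P1&&\mbox{for }r\leq1/2,\\
|Ph|&\leq C\epsilon^2\log(1/\epsilon)\|h\|_1\,P1&&\mbox{for }r\leq2\epsilon,
\end{align}
\end{subequations}
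where the first bound holds for all $h$, and the second when $h$ contains only modes $n\geq2$. Note that $P1\leq1$, and that $P1\geq y_0^D\geq c\log(r/\epsilon)/\log(1/\epsilon)$ in the annulus.

For (\ref{point}a) we may assume $h\geq0$. The flux into every disc of radius $r>\epsilon$ is then nonnegative, so $\overline{Ph}(r)\leq\overline h$. Harnack's inequality gives the bound on $r=1/2$, and comparison extends it inside.

For (\ref{point}b), let $h^D$ be the solution in the absorbing annulus, extended by zero. Then $|h^D|\leq C\epsilon^2\|h\|_1$ on $r=2\epsilon$, and the energy of $Ph-h^D$ is $(\Lambda^D-\Lambda)(h,h)\leq C\epsilon^4\|h\|_1^2$. The interior gradient estimate for free solutions shows that the oscillation of $Ph$ on $r=2\epsilon$ is at most $C\epsilon^2\|h\|_1$. Moreover, $Ph$ vanishes somewhere on this circle. If it were positive there, it would be nonnegative inside. Its mean would then be positive and nondecreasing at $r=2\epsilon$, and hence positive at $r=1$, contrary to $\overline h=0$. The same applies to $-Ph$. Thus $|Ph|\leq C\epsilon^2\|h\|_1$ on $r=2\epsilon$, and comparison gives (\ref{point}b).
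\medskip

\noindent(c) \emph{The source term.} Introduce
\begin{gather*}
\ell(h)=(\Lambda-\Lambda^0)(1,h),\qquad q_0=\Lambda^0(1,1),\qquad\vartheta=I_0(\beta)-1,\\
Y(r)=I_0(\beta)K_0(\beta r)-K_0(\beta)I_0(\beta r).
\end{gather*}
Both $q_0$ and $\vartheta$ are comparable to $\beta^2$. The function $Y$ is comparable to $\log(1/r)$, with $\partial_rY(1)=-1$ and $\beta^2\int_0^1Yr\,dr=\vartheta$. For $\epsilon<r<1$, the radial equation gives
\[
\overline{Ph}(r)=\overline h\,\frac{I_0(\beta r)}{I_0(\beta)}-\frac{\ell(h)}{2\pi}Y(r).
\]
Letting $r\to\epsilon$ and using (\ref{point}a) shows that $|\ell(h)|\leq C\|h\|_1/\log(1/\epsilon)$. Hence both $Ph$ and the right-hand side contribute $O(\epsilon^2\|h\|_1)$ when integrated over any part of $r<\epsilon$. It follows that
\begin{equation}
\label{S}
S(h)=q_0\overline h-\vartheta\ell(h)+O(\beta^2\epsilon^2\|h\|_1).
\end{equation}

\noindent(d) \emph{The point sink.} By a point-sink solution we mean a function $\widehat v=1-E-QK_0(\beta r)/2\pi$, with $E$ free in $B$ and $Q=m[1-E(0)]$. Let $V=1-mK_0(\beta)/2\pi\geq0$ be the mean of $v^\iso$ on $\Gamma$. Each trace $f$ belongs to exactly one point-sink solution, and averaging over $\Gamma$ gives
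\begin{equation}
\label{Qf}
Q=m\,\frac{\overline f+\vartheta}{V+\vartheta}.
\end{equation}
The circular mean of $\widehat v$ is $1-[(1-\overline f)I_0(\beta r)+QY(r)/2\pi]/I_0(\beta)$. Differentiating at $r=1$ shows that $\widehat v$ obeys (\ref{dtn}) with $(\Lambda,S)$ replaced by
\begin{equation}
\label{hat}
\widehat\Lambda(f,h)=\Lambda^0(f,h)+\tau\overline f\,\overline h,\quad
\widehat S(h)=(q_0-\tau\vartheta)\overline h,\quad
\tau=\frac{m}{I_0(\beta)(V+\vartheta)}.
\end{equation}

\noindent(e) \emph{Comparison.} We apply (\ref{dtn}) to $v^\iso$. Its trace is $V+f^\circ$, where $f^\circ$ contains only modes $n\geq2$ because the origin is the capture center. For $h=f^\circ$ the left-hand side of (\ref{dtn}) is nonpositive, since each $K_n$ is decreasing. Equations (\ref{modes}) and (\ref{S}) then give
\[
\|f^\circ\|_2\leq C\epsilon^2(\sqrt q\,V+\beta^2).
\]
For $h=1$ the left-hand side is nonnegative, so
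\[
c\beta^2\leq S(1)\leq qV+\Lambda(1,f^\circ)\leq qV+C\epsilon^4(qV+\beta^2).
\]
Thus $\beta^2\leq CqV$ and $\|f^\circ\|_2\leq C\epsilon^2\sqrt q\,V$.

For $h=1$ or $h=h_1$, the left-hand side of (\ref{dtn}) is unchanged if $v^\iso$ is replaced by its circular mean, which is the point-sink solution with $E=0$. Equating the two resulting expressions and using (\ref{S}), we find
\[
(V+\vartheta)[\ell(h)-\tau\overline h]=-\Lambda(f^\circ,h)+O(\beta^2\epsilon^2).
\]
Therefore $|\ell(1)-\tau|\leq Cq\epsilon^2$ and $|\ell(h_1)|\leq C\sqrt q\,\epsilon^2$. In particular, $0<\tau\leq C/\log(1/\epsilon)$. Summing (\ref{modes}) over the remaining modes gives
\begin{equation}
\label{close}
|(\Lambda-\widehat\Lambda)(f,h)|\leq C\epsilon^2\|f\|_*\|h\|_*,\qquad
|(S-\widehat S)(h)|\leq C\beta^2\epsilon^2\|h\|_1,
\end{equation}
where $\|f\|_*=\|f^\circ\|_1+\sqrt q\,|\overline f|$.

\subsection{Matching with the outer solution}

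On each circle we interpolate between the point sink and the synapse by setting $\Lambda_t=(1-t)\widehat\Lambda+t\Lambda$ and $S_t=(1-t)\widehat S+tS$ for $0\leq t\leq1$. With a prime denoting evaluation at $\theta'$, we can write
\begin{equation}
\label{kernel}
\Lambda_t(f,h)=\frac12\iint W_t\,(f-f')(h-h')\,d\theta\,d\theta'+\int_\Gamma\mu_tfh,\qquad S_t(h)=\int_\Gamma s_th,
\end{equation}
where $W_t$ is symmetric and
\begin{equation}
\label{kb}
W_t\geq\frac{1}{16\pi},\quad c\beta^2\leq s_t\leq C\beta^2,\quad s_t\leq\mu_t\leq C,\quad\int_\Gamma\mu_t\geq\frac q2.
\end{equation}
Indeed, the appendix shows that $\Lambda^0$ has this form with $W\geq1/8\pi$. The term $\tau\overline f\,\overline h$ changes the kernel by $O(\tau)$. By (\ref{close}), $\Lambda-\widehat\Lambda$ has norm $O(\epsilon^2)$ on $L^1\times L^1$, so its kernel is uniformly $O(\epsilon^2)$. The inequality $s_t\leq\mu_t$ follows at $t=0$ from (\ref{hat}), and at $t=1$ from $\Lambda(1,h)=S(h)+\int_\calU bPh$. The remaining bounds follow from (\ref{hat}) and (\ref{close}).

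Restoring the index $j$, define on $H^1(\Omega_0)$ the coercive form
\[
\calB_t(y,h)=\int_{\Omega_0}(\nabla y\cdot\nabla h+\beta^2yh)+\sum_j\Lambda_{j,t}(y,h).
\]
It satisfies the comparison principle because $W_t\geq0$. Let $dS_t$ be the measure with density $\beta^2$ on $\Omega_0$ and $s_{j,t}$ on $\Gamma_j$. Fix an index $i$ and a weight $1\leq\omega\leq3$ on $\Gamma_i$, and define forward and adjoint solutions by
\begin{equation}
\label{vg}
\calB_t(v_t,h)=\int h\,dS_t,\qquad\calB_t(g_t,h)=\int_{\Gamma_i}\omega h.
\end{equation}
At $t=1$, $v_t$ is the exact solution in $\Omega_0$. At $t=0$, filling each inner disc with its point-sink solution produces a function $\widehat v$ whose amplitudes satisfy (\ref{system}). Conversely, every solution of (\ref{system}) solves the problem at $t=0$. In view of (\ref{Qf}), system (\ref{system}) has exactly one solution, and all $Q_j>0$.

We now drop the subscript $t$. Comparison and (\ref{kb}) give
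\begin{equation}
\label{crude}
c\beta^2\leq v\leq1,\qquad0\leq g\leq C\beta^{-2}v.
\end{equation}
The quantity to be followed along the interpolation is
\[
H(t)=\int_{\Gamma_i}\omega v=\int g\,dS=\calB(v,g)\geq c\beta^2.
\]
Differentiating (\ref{vg}) shows that $dH/dt=\sum_j[(S_j-\widehat S_j)(g)-(\Lambda_j-\widehat\Lambda_j)(v,g)]$, so by (\ref{close}),
\begin{equation}
\label{dH}
\left|\frac{dH}{dt}\right|\leq C\epsilon^2\Big(H+\sum_j\|v\|_{*,j}\|g\|_{*,j}\Big).
\end{equation}
The next three steps bound the sum by $CH\log(2/\beta)$, with no dependence on $N$.
\medskip

\noindent(a) \emph{Local estimates.} Let $A_j$ be the annulus $1\leq|\x-\x_j|\leq3/2$. For $y=v$ or $y=g$, with mean $\overline y$ on $\Gamma_j$, we have
\begin{equation}
\label{harnack}
y\geq c\overline y\ \mbox{ on }A_j,\qquad\int_{A_j}y\leq C\overline y.
\end{equation}
To prove the first bound, split off the constant $1/16\pi$ from $W$. Its contribution to $\Lambda_t(y,h)$ is $\frac18\int_{\Gamma_j}(y-\overline y)h$. Thus $y$ is a nonnegative supersolution in $1<r<2$ of the problem with kernel $W-1/16\pi\geq0$, boundary absorption $\mu+1/8$ and boundary source $\overline y/8$. The radial free solution equal to $c\overline y$ at $r=1$ and to zero at $r=2$ is a subsolution for small $c$, and the bound follows. For the second bound, the circular mean satisfies $\partial_r(r\partial_r\overline y)\leq\beta^2r\overline y$ and $2\pi\partial_r\overline y(1)\leq\int_{\Gamma_j}\mu y\leq C\overline y(1)$, so Gronwall's inequality applies.

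Now set
\[
\calI_j=\int_{A_j}\left(\frac gv|\nabla v|^2+\frac vg|\nabla g|^2\right)+\int_{\Gamma_j}\mu vg.
\]
The $L^1$ trace and Poincar\'e inequalities, followed by Cauchy--Schwarz and (\ref{harnack}), give
\[
\|v^\circ\|_1^2\leq C\Big(\int_{A_j}|\nabla v|\Big)^2\leq C\int_{A_j}v\int_{A_j}\frac{|\nabla v|^2}{v}\leq C\,\frac{\overline v}{\overline g}\,\calI_j.
\]
The same holds with $v$ and $g$ interchanged. Also $q\,\overline v\,\overline g\leq C\calI_j$, by (\ref{kb}) and (\ref{harnack}). Hence
\begin{equation}
\label{local}
\|v\|_{*,j}\|g\|_{*,j}\leq C\calI_j.
\end{equation}

\noindent(b) \emph{Decay of the adjoint solution.} Let $\Pi$ collapse each inner disc to its center, map $r$ to $2(r-1)$ in each annulus $1<r<2$, and fix all other points. The function $\xi(\x)=\beta|\Pi\x-\x_i|/4$ is constant on every $\Gamma_j$, vanishes on $\Gamma_i$, and satisfies $|\nabla\xi|\leq\beta/2$. Using $s\leq\mu$ and (\ref{crude}), we obtain
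\[
\frac34\int e^{2\xi}g^2\,dS\leq\calB(g,e^{2\xi}g)=\int_{\Gamma_i}\omega g\leq C\beta^{-2}.
\]
Since the discs $B(\x_j,2)$ are disjoint, $\int e^{-2\xi/3}dS\leq C\beta^2\int_{\R^2}e^{-\beta|\x|/6}d\x\leq C$. H\"older's inequality then gives
\begin{equation}
\label{sqrt}
\int\sqrt g\,dS\leq C\beta^{-1/2}.
\end{equation}

\noindent(c) \emph{Entropy estimate.} For $\lambda>0$, the function $L=\log(g/v+\lambda)$ is bounded and belongs to $H^1(\Omega_0)$. Evaluating $\calB(g,vL)-\calB(v,gL)$ by means of (\ref{kernel}) and (\ref{vg}) yields
\begin{align}
&\int_{\Omega_0}(v\nabla g-g\nabla v)\cdot\nabla L+\frac12\sum_j\iint W_j\,(gv'-g'v)(L-L')\nonumber\\
&\qquad=\int_{\Gamma_i}\omega vL-\int gL\,dS.
\label{entropy}
\end{align}
For $\lambda\leq1$, the first term on the right is at most $H\log(C\beta^{-2})$. Since $-L\leq\log(1/g)$, Jensen's inequality for the probability measure $g\,dS/H$ and equation (\ref{sqrt}) bound the second by
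\[
2\int g\log(g^{-1/2})\,dS\leq2H\log\left(\frac1H\int\sqrt g\,dS\right)\leq CH\log(2/\beta).
\]
All integrands on the left of (\ref{entropy}) are nonnegative, so Fatou's lemma lets us take $\lambda\to0$. We then add the identity $2\calB(v,g)=2H$. The gradient terms combine as
\[
vg|\nabla\log(g/v)|^2+2\nabla v\cdot\nabla g=\frac gv|\nabla v|^2+\frac vg|\nabla g|^2.
\]
The double integrals have a nonnegative sum. To see this, put $X=gv'$ and $X'=g'v$, and note that
\[
(X-X')\log\frac{X}{X'}\geq4(\sqrt X-\sqrt{X'})^2,\qquad(v-v')(g-g')\geq-(\sqrt X-\sqrt{X'})^2.
\]
We conclude that
\begin{equation}
\label{sumI}
\sum_j\calI_j\leq CH\log(2/\beta).
\end{equation}

Equations (\ref{dH}), (\ref{local}) and (\ref{sumI}) give $|d\log H/dt|\leq C\eta$, and hence $|H(1)-H(0)|\leq C\eta H(1)$. Let $f$ and $\widehat f$ be the traces on $\Gamma_i$ of the exact solution and of $\widehat v$. Choosing $\omega=2\pm\mbox{sgn}(f-\widehat f)$ and subtracting, we obtain
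\begin{equation}
\label{trace}
\|f-\widehat f\|_1\leq C\eta\,\overline f.
\end{equation}

\subsection{Number of synaptic receptors}

It remains to pass from $\Gamma_i$ to the interior of the synapse. Let $\widetilde v$ be the part of $\widehat v$ in modes $n\leq1$ about $\x_i$, and let $\widetilde f$ be its trace. This is again a point-sink solution, and $\|\widetilde f\|_1\leq C\|\widehat f\|_1\leq C\overline f$. By the definition (\ref{vhat}), $\widehat v_i-\widetilde v$ extends to a decaying free solution in all of $r>\epsilon$. Its trace $h$ on $\Gamma_i$ therefore satisfies
\[
\int_{\Gamma_i}h\,\partial_r(\widehat v_i-\widetilde v)\leq-\frac{c\|h\|_2^2}{\log(2/\beta)},
\]
because $-\partial_r\log K_n(\beta r)\geq c/\log(2/\beta)$ at $r=1$ for every $n$. By (\ref{dtn}) and (\ref{close}), the left-hand side equals
\[
\Lambda(h,h)+(\Lambda-\widehat\Lambda)(\widetilde f,h)-(S-\widehat S)(h)\geq-C\epsilon^2(\overline f+\beta^2)\|h\|_2.
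\]
Since $\overline f\geq c\beta^2$, it follows that $\|h\|_2\leq C\eta\overline f$. In the inner disc, the exact solution $v$ satisfies
\[
v-\widehat v_i=P(f-\widehat f)+P(\widehat f-\widetilde f)-Ph.
\]
Apply (\ref{point}a) to the first and third terms, using (\ref{trace}) for the first, and apply (\ref{point}b) to the second. This gives $|v-\widehat v_i|\leq C\eta\overline f\,P1$ in $\calU_i$. On the other hand, $v\geq Pf\geq c\overline f\,P1$ by (\ref{harnack}). Hence $|v-\widehat v_i|\leq C\eta v$.

Finally, define $\widehat r_j$ by using $\widehat v_j$ in place of $v$ in (\ref{abk}) and (\ref{rj}). The integrand of (\ref{rj}) is increasing and concave in $u_j$ and vanishes at zero, so it does not amplify relative errors. We have proved the following result.

\begin{theorem}
There are absolute constants $\eta_0,C>0$ such that, under (\ref{hyp}) and $\eta\leq\eta_0$, system (\ref{system}) has a unique solution and, for every $j$,
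\[
|v-\widehat v_j|\leq C\eta\,v\ \mbox{ in }\calU_j,\qquad|J_j-\widehat J_j|\leq C\eta\,J_j,\qquad|r_j^*-\widehat r_j|\leq C\eta\,r_j^*.
\]
In particular, if $\overline w_j=0$ and $\gamma_j$ is constant, then
\begin{equation}
\label{final}
r_j^*=\frac{\sigma D}{\gamma\gamma_j}\left(Q_j+J_j^\iso-m_j\right)[1+O(\eta)].
\end{equation}
\end{theorem}

We note three consequences.
\medskip

\noindent(i) For homogeneous discs, equations (\ref{disc}), (\ref{system}) and (\ref{final}) are explicit and require no scaling of the synaptic parameters with $\epsilon$. To recover the regime of \cite{Bressloff22}, take radii $\epsilon\ell_j$ and let $\epsilon\to0$ with $\Omega$, $\beta$, $\x_j$, $\ell_j$ and $\Psi_j$ fixed. Set $\nu=-1/\log\epsilon$ and $\calA_j=\sigma Q_j/(2\pi\nu\gamma)$, and let $R(\x,\z)=G(\x,\z)+\log|\x-\z|/2\pi$. Expanding the Bessel functions turns (\ref{system}) into
\[
\calA_j\left[1+\nu\Psi_j-\nu\log\ell_j+2\pi\nu R(\x_j,\x_j)\right]+2\pi\nu\sum_{i\neq j}\calA_iG(\x_j,\x_i)=\frac\sigma\gamma+O(\epsilon^2),
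\]
where the error constant now depends on the fixed data. This is the matching condition of \cite{Bressloff22}, whose Green's function is our $G/D$. (The term $-\nu\log\ell_j$ is present in the singularity condition there but is omitted from the matrix equation.) With that term included, the formula $r_j^*\sim2\pi\nu D\calA_j/\gamma_j$ holds with relative error $O(\epsilon^2/\nu)$.
\medskip

\noindent(ii) The coupling in (\ref{system}) is competitive. Suppose that $m_j$ is increased within the range of the theorem, with the centers and the other strengths fixed. Then $\tau_j$ increases, and by (\ref{hat}) the old $\widehat v$ is a supersolution of the new outer problem. By (\ref{Qf}), no $Q_i$ with $i\neq j$ can increase.
\medskip

\noindent(iii) The sets $\calU_j$ need not be connected. A group of synapses that nearly touch can thus be treated as one $\calU_j$. The pointwise estimate then gives the receptor number of each member with the same relative error, however narrow the gaps.

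\section{Screening and optimality of the error bound}

A synapse changes the effective diffusivity of the membrane by an amount of order $(\epsilon/d)^2$ that is not determined by $m_j$ or $J_j^\iso$. In a screened array, this changes the rate at which the concentration decays with depth, and the effect accumulates over a logarithmic number of decay lengths. We now turn this mechanism into a lower bound.

Keep $d=2$, let $\epsilon$ be small, and suppose that $\beta\leq\epsilon^{48}$. Put
\[
z=\sqrt\beta,\qquad\delta=z^{1/8}\leq\epsilon^3,\qquad N=\lceil z^{-3/4}\rceil.
\]
In the strip $\Omega=(-1/\beta,4N)\times(-2,2)$, place homogeneous discs of radius $\epsilon$ at $\x_j=(4j-2,0)$. Each lies at the center of a square cell of side 4. We compare two arrays:
\[
\mbox{A}:\ a=k\epsilon=2,\qquad\mbox{B}:\ a=k\epsilon=1.
\]
In each case choose $b$ so that $\Psi=2\pi/z$. By (\ref{Psi}), this is possible and $\pi\epsilon^2b\leq2z$. By (\ref{disc}), the two arrays have the same $m_j$ and $J_j^\iso$.

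First consider one cell with $\beta=b=0$. Let $\chi$ be the solution equal to 0 on the left face and 1 on the right face, with the other faces reflecting, and let $\Sigma$ be its energy. In array A the disc is a neutral inclusion in the sense of \cite{Torquato95}. That is, $\chi$ is linear, with slope $1/4$ outside the disc and $1/8$ inside. Thus $\Sigma_{\rm A}=1$, of which the disc and its interface contribute $\pi\epsilon^2/16$. Array B halves these two terms of the energy, so
\begin{equation}
\label{Sigma}
\frac12\leq\Sigma_{\rm B}\leq1-\frac{\pi\epsilon^2}{32}.
\end{equation}
In both arrays, reflection about the vertical midline takes $\chi$ to $1-\chi$. Hence $\partial_x\chi/\Sigma$ is the same probability density on the two faces. It is bounded by $C$, by reflection and the gradient estimate for harmonic functions. Let $V_j$ be the average of the steady state $v$ against this density on the face $x=4j$.

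Next we show that $v$ is nearly constant outside the synapse in each cell, and within each synapse. Test (\ref{weak}) with $1/(v+\lambda)$ and let $\lambda\to0$. The interface term is nonpositive and $a\geq1$, so
\[
\int_\Omega|\nabla\log v|^2\leq\beta^2|\Omega|+2zN\leq C\delta^2,
\]
with gradients taken on each side of the interfaces. Consider a cell with its inner unit disc removed, or the square $(-4,0)\times(-2,2)$, or a synapse. If $\langle v\rangle$ is the average over this region, the Sobolev--Poincar\'e inequality, which is invariant under dilations, gives
\[
\|v-\langle v\rangle\|_{L^2}\leq C\|\nabla v\|_{L^1}\leq C\delta\|v\|_{L^2}.
\]
With the $L^1$ trace inequality, this shows that $V_{j-1}$, $V_j$ and the mean of $v$ on $\Gamma_j$ agree to within factors $1+O(\delta)$. Since $\chi$ has average $1/2$ on the synapse, it also shows that $\int_{\calU_j}bv\chi=\frac12J_j[1+O(\delta)]$.

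The circular mean of $v$ about $\x_j$ satisfies $J_j=z\overline v(\epsilon^+)$ and $2\pi r\partial_r\overline v=J_j+O(\beta^2r^2)$ for $\epsilon<r<1$. As $z\log(1/\epsilon)\leq C\delta$, we obtain
\begin{equation}
\label{JV}
J_j=zV_j[1+O(\delta)]+O(\beta^2).
\end{equation}
Now test (\ref{weak}) with the function equal to $\chi$ in cell $j$, to $1-\chi$ in cell $j+1$ (if $j<N$), and to zero elsewhere. Such functions are familiar from multiscale finite elements \cite{Hou97}. The diffusive and interfacial terms in cell $j$ sum to $\Sigma(V_j-V_{j-1})$, and so
\begin{equation}
\Sigma(V_{j+1}-2V_j+V_{j-1})=zV_j[1+O(\delta)]+O(\beta^2),\qquad1\leq j\leq N,
\end{equation}
where $V_{N+1}=V_{N-1}$. The discrete maximum principle gives
\begin{equation}
\label{cosh}
V_0\frac{\cosh\lambda_+(N-j)}{\cosh\lambda_+N}-C\beta z\leq V_j\leq V_0\frac{\cosh\lambda_-(N-j)}{\cosh\lambda_-N}+C\beta z,
\end{equation}
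with $\lambda_\pm=\sqrt{z/\Sigma}\,(1\pm C\delta)$. In the part $x<0$ of the strip, comparison gives $v\geq1-\cosh(1+\beta x)/\cosh1$. Averaging over $(-4,0)\times(-2,2)$ shows that $V_0\geq c\beta$.

Take $n=\lfloor\frac14z^{-1/2}\log(1/z)\rfloor$. For $j\leq n$, the ratios of hyperbolic cosines in (\ref{cosh}) equal $e^{-\lambda_\pm j}[1+O(\delta)]$ and are at least $z^{1/2}$. The additive errors in (\ref{JV}) and (\ref{cosh}) are therefore of relative size $O(z^{1/2})$, and
\[
\log\frac{J_1}{J_n}=\frac{1+O(\delta)}{4\sqrt\Sigma}\log\frac1z.
\]
By (\ref{Sigma}) and $\delta\leq\epsilon^3$, the values of this quantity for the two arrays differ by at least $c\epsilon^2\log(1/\beta)\geq c\eta$. Hence $\log J_1$ or $\log J_n$ differs by at least half as much. In the original units, this proves the following.

\begin{theorem}
If $\epsilon/d$ is sufficiently small and $\beta d\leq(\epsilon/d)^{48}$, there are two arrays of homogeneous discs satisfying (\ref{hyp}), with the same domain, centers, radii, capture strengths and isolated uptakes, such that
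\[
\max_j\left|\log(J_j^{\rm A}/J_j^{\rm B})\right|\geq c\eta.
\]
\end{theorem}

Any values of $a,b,k$ can be realized in (\ref{abk}) with a prescribed $\gamma_j$, so the same statement holds for the receptor numbers. The range of the theorem includes $\beta d=(\epsilon/d)^{48}$, for which $\eta\to0$ as $\epsilon/d\to0$. Thus no formula based on these data can have a uniform relative error $o(\eta)$.

\section{Discussion}

We have shown that, to relative accuracy $\eta$, a small synapse affects the other synapses only through its capture strength and capture center. Its shape, its internal structure and the permeability of its boundary all enter through a single-synapse problem that does not involve $\Omega$. This justifies the Green's matrix formula of \cite{Bressloff22} and extends it to large arrays of irregular, heterogeneous and saturable synapses. Theorem 2 shows that greater accuracy requires further information about each synapse, such as its response to a concentration gradient.

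Several limitations remain. We have not evaluated the absolute constants, and for a non-circular synapse the isolated problem will usually have to be solved numerically. We have also treated only the steady state with immobile scaffolds. If bound receptors diffuse with their scaffolds, or if the scaffolds form a receptor-dependent condensate, then the inner problem becomes nonlinear and the capture center may depend on the ambient concentration. Whether a comparable uniform bound holds in that setting is an open question.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section*{Appendix}

\noindent\emph{Location of the capture center.} Suppose that $\calU\subset B(0,\rho)$ with $\beta\rho$ small. Let $p_*(r)$ be the minimum of $p$ on the circle of radius $r$, and set $M=\overline p(2\rho)-p_*(2\rho)$. Since $p-p_*(2\rho)\geq0$ on $r=2\rho$, each Fourier coefficient with $n\neq0$ has modulus at most $M$ there. The function $r^{|n|}K_n(\beta r)$ is decreasing, so
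\begin{equation}
\label{A1}
p_*(8\rho)\geq\overline p(8\rho)-2M\sum_{n\geq1}4^{-n}=\overline p(8\rho)-\frac23M.
\end{equation}
Let $y\geq0$ solve the interfacial problem in $B(0,8\rho)$ with both absorption terms removed, with source $\beta^2$ outside $\calU$, and with zero boundary values. Flux balance gives $\overline y(2\rho)\leq16\beta^2\rho^2$. The function $y+\beta^2r^2/4$ is positive and harmonic in $\rho<r<8\rho$, so Harnack's inequality gives $y\leq C\beta^2\rho^2$ on $r=2\rho$. For nonnegative test functions $\varphi$ supported in the disc,
\[
\calE(1-y,\varphi)=-\beta^2\int_{\R^2\backslash\calU}y\varphi+\int_\calU b(1-y)\varphi\leq\int_\calU b\varphi=\calE(p,\varphi).
\]
As $0\leq p_*\leq1$, comparison gives $p\geq p_*(8\rho)(1-y)$. Combining this with (\ref{A1}) and $\overline p(r)=c_0K_0(\beta r)/2\pi$, we find
\[
\frac M3\leq\overline p(2\rho)-\overline p(8\rho)+C\beta^2\rho^2\overline p(8\rho)\leq Cc_0.
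\]
Hence $|c_n|\leq Cc_0/K_n(2\beta\rho)\leq Cc_0(2\beta\rho)^{|n|}$ for $n\neq0$, and $F=c_0[1+O(\beta\rho)]$. The function (\ref{c0}) thus has gradient $O(\beta^2\rho c_0)$ at the origin, and its Hessian is at least $c\beta^2c_0$ for $|\z|\leq1/\beta$. By convexity, its minimizer satisfies $|\z|\leq C\rho$.
\medskip

\noindent\emph{Kernel of the empty disc.} Let $\varsigma=|\sin((\theta-\theta')/2)|$. For $\beta=0$, the classical Douglas formula for the Dirichlet integral represents $\Lambda^0$ in the form (\ref{kernel}) with $W=1/(4\pi\varsigma^2)$ and $\mu=0$. Let ${\mathcal P}_\beta(\x,\theta)$ be the Poisson kernel of $-\nabla^2+\beta^2$ in the unit disc, so that $0\leq{\mathcal P}_\beta\leq{\mathcal P}_0$. Green's identity shows that for $\beta>0$,
\[
W(\theta,\theta')=\frac{1}{4\pi\varsigma^2}-\beta^2\int_B{\mathcal P}_\beta(\x,\theta){\mathcal P}_0(\x,\theta')\,d\x.
\]
Summation by parts gives
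\[
\int_B{\mathcal P}_0(\x,\theta){\mathcal P}_0(\x,\theta')\,d\x=\frac{1}{4\pi}\sum_{n\in{\mathbb Z}}\frac{e^{in(\theta-\theta')}}{|n|+1}\leq\frac{1}{4\pi}\left(1+\frac1\varsigma\right)\leq\frac{1}{2\pi\varsigma}.
\]
For $\beta\leq1/2$ we therefore have $W\geq1/(4\pi\varsigma^2)-1/(8\pi\varsigma)\geq1/8\pi$.

\begin{thebibliography}{99}

\bibitem{Meier01} J. Meier, C. Vannier, A. Serg\'e, A. Triller and D. Choquet, Fast and reversible trapping of surface glycine receptors by gephyrin. Nat. Neurosci. {\bf 4}, 253--260 (2001).

\bibitem{Dahan03} M. Dahan et al., Diffusion dynamics of glycine receptors revealed by single-quantum dot tracking. Science {\bf 302}, 442--445 (2003).

\bibitem{Choquet13} D. Choquet and A. Triller, The dynamic synapse. Neuron {\bf 80}, 691--703 (2013).

\bibitem{Crosby19} K. C. Crosby et al., Nanoscale subsynaptic domains underlie the organization of the inhibitory synapse. Cell Rep. {\bf 26}, 3284--3297 (2019).

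\bibitem{Bressloff22} P. C. Bressloff, 2D interfacial diffusion model of inhibitory synaptic receptor dynamics. arXiv:2212.05010 (2022).

\bibitem{Ward93} M. J. Ward, W. D. Henshaw and J. B. Keller, Summing logarithmic expansions for singularly perturbed eigenvalue problems. SIAM J. Appl. Math. {\bf 53}, 799--828 (1993).

\bibitem{Bressloff24} P. C. Bressloff, Cellular diffusion processes in singularly perturbed domains. arXiv:2407.05747 (2024).

\bibitem{Grebenkov25} D. S. Grebenkov and M. J. Ward, Competition of small targets in planar domains: from Dirichlet to Robin and Steklov boundary condition. arXiv:2509.26367 (2025).

\bibitem{Chakraborty25} S. Chakraborty, T. Kolokolnikov and A. E. Lindsay, The effect of target orientation on the mean first passage time of a Brownian particle to a small elliptical absorber. arXiv:2506.17173 (2025).

\bibitem{Grebenkov26} D. S. Grebenkov and T. Kolokolnikov, Minimizing capture time with many small traps in heterogeneous media. arXiv:2609.39990 (2026).

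\bibitem{Yu26} J. Yu and L. S. Wang, A transport-only null model for apparent heterogeneity in diffusively dosed organoid arrays. arXiv:2608.08411 (2026).

\bibitem{Bonnaillie15} V. Bonnaillie-No\"el, M. Dambrine and C. Lacave, Interactions between moderately close inclusions for the 2D Dirichlet-Laplacian. arXiv:1502.07070 (2015).

\bibitem{Mazya10} V. Maz'ya, A. Movchan and M. Nieves, Green's kernels for transmission problems in bodies with small inclusions. arXiv:1005.4362 (2010).

\bibitem{Carillo26} L. Carillo, T. Leli\`evre, T. Normand and U. Vaes, A spectral approach to the narrow escape problem in two-dimensional domains. arXiv:2608.05007 (2026).

\bibitem{Challa14} D. P. Challa and M. Sini, On the justification of the Foldy--Lax approximation for the acoustic scattering by small rigid bodies of arbitrary shapes. Multiscale Model. Simul. {\bf 12}, 55--108 (2014).

\bibitem{Nieves16} M. Nieves, Asymptotic analysis of solutions to transmission problems in solids with many inclusions. arXiv:1607.06347 (2016).

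\bibitem{Nguyen09} H.-M. Nguyen and M. S. Vogelius, A representation formula for the voltage perturbations caused by diametrically small conductivity inhomogeneities. Proof of uniform validity. Ann. Inst. H. Poincar\'e C {\bf 26}, 2283--2315 (2009).

\bibitem{Nash58} J. Nash, Continuity of solutions of parabolic and elliptic equations. Amer. J. Math. {\bf 80}, 931--954 (1958).

\bibitem{Moser61} J. Moser, On Harnack's theorem for elliptic differential equations. Comm. Pure Appl. Math. {\bf 14}, 577--591 (1961).

\bibitem{Agmon82} S. Agmon, {\em Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Princeton University Press (1982).

\bibitem{Schild17} A. Schild, S. Rao and N. Srivastava, Localization of electrical flows. arXiv:1708.01632 (2017).

\bibitem{Torquato95} S. Torquato and M. D. Rintoul, Effect of the interface on the properties of composite media. Phys. Rev. Lett. {\bf 75}, 4067--4070 (1995).

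\bibitem{Hou97} T. Y. Hou and X.-H. Wu, A multiscale finite element method for elliptic problems in composite materials and porous media. J. Comput. Phys. {\bf 134}, 169--189 (1997).

\end{thebibliography}

\end{document}
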